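\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Oa}{\Omega_{\mathrm{alg}}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Triangular frames and canonical elements]{Triangular frames and the classification of harmonic maps of finite uniton number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the classification, by canonical elements, of harmonic maps of finite uniton number from a Riemann surface into a compact simple Lie group with arbitrary centre. We put the extended solution in triangular form and remove the simple pole of its Maurer--Cartan form by one conjugation. The Bruhat decomposition theorem is not needed, and the canonical element can be prescribed in advance. One statement about finite abelian groups then gives the canonical elements of all the groups. As an application, we obtain the sharp bound for the minimal uniton number in every irreducible representation.
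\end{abstract}

\maketitle

\section{Introduction}

Uhlenbeck \cite{U} showed that a harmonic map from a simply connected Riemann surface into a compact Lie group $G$ is the value at $\lambda=-1$ of an \emph{extended solution} $\Phi$, a map into the based loop group of $G$ which is determined up to left multiplication by a constant loop. The harmonic map has \emph{finite uniton number} when $\Phi$ can be chosen to be a Laurent polynomial in $\lambda$, as is always possible on the two-sphere.

The classification theorem for these maps says that a suitable constant loop moves $\Phi$, off a discrete set, into a Bruhat piece $U_\eta$ indexed by one of finitely many \emph{canonical elements} $\eta$. It is due to Burstall and Guest \cite[Theorem 4.5]{BG} when $G$ has trivial centre. Correia and Pacheco proved it in general (\cite{CP2}, \cite[Theorem 5.11]{CP3}), and in \cite{CP3} they determined the canonical elements type by type. Their proof starts from the Bruhat decomposition, and uses the fact that the closures of the pieces are algebraic varieties to place $\Phi$ generically in one piece $U_\xi$. It then lifts $\Phi$ through the homogeneous structure of $U_\xi$, constructs bundle morphisms $U_\xi\to U_{\xi'}$, proves that they are holomorphic and super-horizontal, and shows that one of them sends $\Phi$ to a constant \cite{CP1}.

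The aim of this paper is to replace that chain by two elementary steps. Since the flag manifold of $G$ is compact, $\Phi$ has local triangular frames $F$ (Lemma \ref{frames}). The form $F^{-1}dF$ is strictly triangular and has at most a simple pole, so conjugation by \emph{any} strictly dominant homomorphism $\gamma_\eta$ removes the pole, and this puts $\Phi$ in $U_\eta$ (Lemma \ref{pole}). The only theorem on loop groups that enters is the Iwasawa decomposition, applied to a single constant loop. The result, Theorem \ref{main}, is stronger than the known one, because $\eta$ can be chosen independently of $\Phi$. One further lemma recovers, also in a stronger form, the relation between $\eta$ and the piece $U_\xi$ in which $\Phi$ originally lay. In Section \ref{can} we obtain the canonical elements of all groups from one rule. Along the way we lower the uniton numbers given in \cite{CP3} for the simply connected groups $\tilde E_6$ and $\tilde E_7$, and correct the list given there for one of the half-spin groups. References to \cite{CP3} are to the arXiv version of May 2014.

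Several ingredients have precedents. Triangular frames occur in the Weierstrass formulae of \cite{BG} and \cite{Gu}, where they are a \emph{consequence} of the Bruhat theory. Finding the normalizing loop as the value of an auxiliary map which turns out to be constant is the idea of \cite{BG,CP1}. The proof of Lemma \ref{frames} is a version with parameters of a standard proof of the Iwasawa decomposition over a local field. The pointwise content of Lemma \ref{type} is familiar from the theory of semi-infinite orbits \cite{MV}.

\section{Roots, weights and algebraic loops}

Let $G\subseteq SU(d)$ be a compact connected Lie group with simple Lie algebra $\g$, and let $G^\C\subseteq SL(d,\C)$ be its complexification. Choose a maximal torus $T$, with Lie algebra $\mathfrak t$, and simple roots $\alpha_1,\ldots,\alpha_k$. We regard roots and weights as real forms on $\sqrt{-1}\,\mathfrak t$, and define $H_j$ by $\alpha_i(H_j)=\delta_{ij}$. Put $\n=\bigoplus_{\alpha>0}\g_\alpha$, $N=\exp\n$ and $B=NT^\C$, and let $B^-$ be the opposite Borel subgroup. The maps $\exp:\n\to N$ and $\log:N\to\n$, and the projections of $B$ onto $N$ and $T^\C$, are polynomial in the matrix entries.

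Fix an irreducible representation $V$ of $G$ whose highest weight $\omega$ is strictly dominant. Let $\varpi$ be its lowest weight, and let $v$ and $v^-$ be highest and lowest weight vectors. We use two textbook facts.
\begin{itemize}
\item[(R1)] The map $gB\mapsto[gv]$ embeds $G^\C/B$ as a compact complex submanifold of $\mathbb P(V)$ \cite[\S23.3]{FH}.
\item[(R2)] The map $n\mapsto nv^-$ is an isomorphism of $N$ onto a closed subvariety of $V$. Indeed, the stabilizer is trivial, and orbits of unipotent groups in affine varieties are closed \cite[2.4.14]{Sp}.
\end{itemize}

The integer lattice $\I(G)\subseteq\bigoplus\Z H_i$ consists of those $\xi$ for which $\gamma_\xi(\lambda)=\exp(\xi\log\lambda)$ is single valued. The homomorphism $\gamma_\xi$ multiplies vectors of weight $\nu$ by $\lambda^{\nu(\xi)}$. Let $\I'(G)$ be the set of $\xi=\sum n_iH_i\in\I(G)$ with all $n_i\geq0$. For such $\xi$ write
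$$\supp\xi=\{i\mid n_i>0\},\qquad \n_\xi=\bigoplus_{\alpha(\xi)>0}\g_\alpha .$$
Then $\n_\xi\subseteq\n_\eta$ if $\supp\xi\subseteq\supp\eta$, and $\n_\eta=\n$ if $\eta$ has \emph{full support} $\{1,\ldots,k\}$.

\begin{defn}[\cite{CP2,CP3}]
Let $I\subseteq\{1,\ldots,k\}$. An element of $\I'(G)$ with support $I$ is \emph{$I$-canonical} if it is minimal, for the coefficientwise order, among the elements of $\I'(G)$ with support $I$.
\end{defn}

(The order $\preceq$ of \cite{CP3} is the reverse of the coefficientwise order.) Such elements exist for every $I$, since $\I(G)$ has finite index in $\bigoplus\Z H_i$.

Let $\LL$ be the group of Laurent polynomial maps $\C^*\to G^\C$. The word \emph{pole} always refers to $\lambda=0$. Let $\LL^+\subset\LL$ be the subgroup of loops with no pole, and $\Oa G\subset\LL$ the subgroup of loops with $\gamma(S^1)\subseteq G$ and $\gamma(1)=e$. The Iwasawa decomposition \cite[Theorem 8.1.1]{PS} gives
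\begin{equation}\label{iw}
\LL=\Oa G\cdot\LL^+ .
\end{equation}
(The unitary factor $u$ of an algebraic loop is algebraic, because both $u$ and $u^*=u^{-1}$ have only finitely many negative Fourier modes.) The Bruhat piece indexed by $\xi\in\I'(G)$ is
$$U_\xi=\Oa G\cap\LL^+\gamma_\xi\LL^+ .$$
The classification will use nothing about $U_\xi$ beyond this definition.

Finally, let $\xi\in\I'(G)$ and let $h$ be holomorphic near $\lambda=0$. Then
\begin{equation}\label{conj}
\begin{aligned}
&\gamma_\xi h\gamma_\xi^{-1}\ \text{has no pole if $h$ is $B$-valued},\\
&\gamma_\xi^{-1}h\gamma_\xi\ \text{has no pole if $h$ is $B^-$-valued}.
\end{aligned}
\end{equation}
To see this, write $h=\exp(X)t$ with $t\in T^\C$. The conjugation fixes $t$ and multiplies each root component of $X$ by a non-negative power of $\lambda$.

\section{Harmonic maps and extended solutions}

Let $M$ be a connected Riemann surface. An \emph{extended solution} $\Phi:M\to\Oa G$ is a Laurent polynomial in $\lambda$, with smooth coefficients, such that
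\begin{equation}\label{es}
\Phi^{-1}d\Phi=(1-\lambda^{-1})A'+(1-\lambda)A'',
\end{equation}
where $A'$ and $A''$ are $\g^\C$-valued forms of types $(1,0)$ and $(0,1)$, independent of $\lambda$. Up to left translation, the harmonic maps of finite uniton number are the maps $\Phi|_{\lambda=-1}$. Discrete subsets of $M$ are understood to be closed, so their complements are connected.

\subsection{Triangular frames}

A \emph{triangular frame} of $\Phi$ on an open set $O\subseteq M$ is a map $F:O\to\LL$ of the form
$$F=n\gamma_\mu=\Phi b,$$
where $\mu\in\I(G)$, and $n$ and $b$ are Laurent polynomials with smooth coefficients, $n$ being $N$-valued and $b$ having no pole. The two expressions for $F$ give
\begin{equation}\label{mc}
F^{-1}dF=\Ad(\gamma_\mu^{-1})(n^{-1}dn)=\Ad(b^{-1})(\Phi^{-1}d\Phi)+b^{-1}db .
\end{equation}
Hence $F^{-1}dF$ is $\n$-valued and has at most a simple pole. We call its $\lambda^{-1}$-coefficient, $-\Ad(b(0)^{-1})A'$, the \emph{residue} of $F$.

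\begin{lem}\label{frames}
Write $\Phi^{-1}v=\lambda^{-m}(v_0+\lambda v_1+\cdots)$, where $v_0:M\to V$ is not identically zero. Then the zero set $D$ of $v_0$ is discrete, and $\Phi$ has a triangular frame near each point of $M\setminus D$.
\end{lem}

\begin{proof}
By \eqref{es}, $\bar\partial(\Phi^{-1}v)=-(1-\lambda)A''\Phi^{-1}v$, so $(\bar\partial+A'')v_0=0$. On a Riemann surface any operator $\bar\partial+A''$ defines a holomorphic structure \cite{KM}. Thus $v_0$ is a non-zero holomorphic section, and $D$ is discrete.

The map $\sigma=[v_0+\lambda v_1+\cdots]:(M\setminus D)\times\C\to\mathbb P(V)$ is smooth, and holomorphic in $\lambda$. It equals $\Phi^{-1}B\in G^\C/B$ for $\lambda\neq0$, so by (R1) it lies in $G^\C/B$ for $\lambda=0$ too. Compose $\sigma$ with a local holomorphic section of $G^\C\to G^\C/B$. For a small disc $O$ about the given point, this gives a smooth map $c:O\times\{|\lambda|<\epsilon\}\to G^\C$, holomorphic in $\lambda$, with
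$$\Phi c=nt\in NT^\C\qquad(0<|\lambda|<\epsilon).$$
The poles of $n$ and $t$ have bounded order, since that of $\Phi c$ has. For each character $\chi$ of $T^\C$, the order of $\chi(t)$ at $\lambda=0$ is a winding number, so it is constant on $O$. Hence $t=\gamma_\mu t_+$ with $\mu\in\I(G)$ fixed and $t_+$ a $T^\C$-valued map holomorphic at $0$. Therefore $\Phi^{-1}n\gamma_\mu=ct_+^{-1}$ has no pole.

It remains to make $n$ a Laurent polynomial. The Laurent coefficients of $\log n$ are smooth by Cauchy's formula. Let $X$ be the truncation of this series at a high order. As $\exp$ is polynomial on $\n$, the difference $\exp X-n$ vanishes to as high an order as we wish. So $\Phi^{-1}\exp(X)\gamma_\mu$ has no pole, and $\exp(X)\gamma_\mu$ is a triangular frame.
\end{proof}

\subsection{Normalization}

\begin{lem}\label{pole}
Let $\eta\in\I'(G)$. Suppose that $M\setminus D$ is covered by triangular frames whose residues take values in $\n_\eta$. Then $\gamma\Phi(M\setminus D)\subseteq U_\eta$ for some constant $\gamma\in\Oa G$.
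\end{lem}

\begin{proof}
For each of these frames put $E=F\gamma_\eta^{-1}$. The form $E^{-1}dE$ is obtained from the $\n$-valued form $F^{-1}dF$ by multiplying its $\g_\alpha$-component by $\lambda^{\alpha(\eta)}$. Here $\alpha(\eta)\geq0$, and $\alpha(\eta)\geq1$ whenever that component has a pole. So $E^{-1}dE$ has no pole. Along a path starting at $z_1$, the map $E(z_1)^{-1}E$ therefore solves a linear differential equation whose coefficients are polynomial in $\lambda$, with initial value $e$. It is thus entire in $\lambda$, and lies in $\LL^+$. In other words, the coset $E\LL^+$ is locally constant.

Two frames at a point differ on the right by a $B$-valued element of $\LL^+$, so by \eqref{conj} they give the same coset. Hence $E\LL^+$ is constant on $M\setminus D$. By \eqref{iw} it equals $\gamma^{-1}\LL^+$ for some $\gamma\in\Oa G$, and
$$\gamma\Phi=(\gamma E)\,\gamma_\eta\,b^{-1}\in\LL^+\gamma_\eta\LL^+ .\qedhere$$
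\end{proof}

When $\eta$ has full support, the condition on residues is empty. So these two lemmas already prove the classification theorem as stated in \cite[Theorem 5.11]{CP3}. The proof given there shows in addition that the support of the original piece can be kept. For this refinement we use the next lemma. Note that conjugation by an element of $G$ preserves extended solutions and each $U_\xi$.

\begin{lem}\label{type}
Suppose that $\Phi$ takes values in $U_\xi$ off a discrete set $D_0$. After conjugating $\Phi$ by an element of $G$, every triangular frame on $M\setminus D$ has $\mu=\xi$ and has residue in $\n_\xi$.
\end{lem}

\begin{proof}
Fix $z_0\notin D_0$ and write $\Phi(z_0)\in a\gamma_\xi\LL^+$ with $a\in\LL^+$. Since $G^\C=GB^-$, we can conjugate $\Phi$ so that $a(0)\in B^-$. The multiplication $N\times B^-\to G^\C$ is an open embedding, so near $\lambda=0$ we have $a=n_0p$ with $n_0$ and $p$ holomorphic maps into $N$ and $B^-$. By \eqref{conj},
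$$\Phi(z_0)=n_0\gamma_\xi c,\qquad\text{with $c$ holomorphic at $0$}.$$
Thus $\Phi(z_0)^{-1}v$ has a pole of order exactly $\omega(\xi)$. This is the largest order possible for a loop in $\LL^+\gamma_\xi^{-1}\LL^+$ acting on $V$. Hence $m=\omega(\xi)$ and $z_0\notin D$.

If $n\gamma_\mu=n'\gamma_{\mu'}h$ with $n,n'$ valued in $N$ and $h$ holomorphic at $0$, then $h$ is $B$-valued with $T^\C$-component $\gamma_{\mu-\mu'}$, which forces $\mu=\mu'$. So all frames on the connected set $M\setminus D$ have the same $\mu$, and comparison at $z_0$ gives $\mu=\xi$.

Off $D_0$, a frame $F=n\gamma_\xi$ lies in $\LL^+\gamma_\xi\LL^+$, so $nv^-=\lambda^{-\varpi(\xi)}Fv^-$ has no pole. By (R2), $n$ has no pole, and by continuity this holds on $D_0$ as well. By \eqref{mc}, the $\g_\alpha$-component of $F^{-1}dF$ then has no pole when $\alpha(\xi)=0$.
\end{proof}

\begin{thm}\label{main}
Let $\Phi:M\to\Oa G$ be an extended solution and let $\eta\in\I'(G)$. Assume that either
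\begin{itemize}
\item[a)] $\eta$ has full support, or
\item[b)] $\Phi$ takes values in $U_\xi$ off a discrete set, and $\supp\xi\subseteq\supp\eta$.
\end{itemize}
Then there are a constant loop $\gamma\in\Oa G$ and a discrete set $D\subset M$ such that $\gamma\Phi(M\setminus D)\subseteq U_\eta$. In particular, one can take for $\eta$ any $I$-canonical element, with $I=\{1,\ldots,k\}$ in case a) and $I=\supp\xi$ in case b).
\end{thm}

\begin{proof}
Apply Lemma \ref{pole} to the frames of Lemma \ref{frames}. In case a) their residues lie in $\n=\n_\eta$. In case b), after the conjugation of Lemma \ref{type}, they lie in $\n_\xi\subseteq\n_\eta$.
\end{proof}

The rest of this section gives two applications, which are not needed for the classification.

\subsection{Uniton numbers}

Let $\rho$ be an irreducible representation of $G$ with highest weight $\omega^*$ and lowest weight $\varpi^*$, and put $r_\rho(\eta)=\omega^*(\eta)-\varpi^*(\eta)$. The uniton number $r_\rho(\Phi)$ is the difference between the highest and lowest powers of $\lambda$ in $\rho(\Phi)$. Following \cite{CP3}, set $r_\rho(G)=\max_\Phi\min_\gamma r_\rho(\gamma\Phi)$.

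\begin{prop}\label{uniton}
If $\Phi$ takes values in $U_\eta$ off a discrete set, then $r_\rho(\Phi)=r_\rho(\eta)$. Moreover,
$$r_\rho(G)=\min\{r_\rho(\eta)\mid \eta\text{ is $\{1,\ldots,k\}$-canonical}\}.$$
\end{prop}

\begin{proof}
Multiplication by $\LL^+$ does not change the lowest power of $\lambda$. So for $u\in U_\eta$ the lowest powers in $\rho(u)$ and in $\rho(u)^{-1}$ are $\varpi^*(\eta)$ and $-\omega^*(\eta)$. Since $\rho(u)^{-1}=\rho(u)^*$ on $S^1$, the first assertion follows, as in \cite{CP3}. Theorem \ref{main}\,a) now gives the upper bound for $r_\rho(G)$.

For the lower bound we quote two results. First, there is a homomorphism $SU(2)\to G$ whose complexified derivative sends non-zero nilpotents to principal nilpotents, and a principal nilpotent in $\n$ has non-zero component in every $\g_{\alpha_i}$ \cite{Ko}. Second, every extended solution takes values in some $U_\xi$ off a discrete set \cite[\S4]{BG}.

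Let $\pi$ be the orthogonal projection onto a non-constant holomorphic map $M\to\C P^1$, and let $\pi_0$ be one of its values. Then $(\pi_0+\lambda^{-1}\pi_0^\perp)(\pi+\lambda\pi^\perp)$ is an extended solution for $SU(2)$, with $A'=-\partial\pi$ nilpotent. For its image $\Phi$ in $G$, the form $A'$ is principal nilpotent off a discrete set. Any $\gamma\Phi$ has the same $A'$. If $\gamma\Phi$ lies generically in $U_\xi$, then $\n_\xi$ contains a principal nilpotent by Lemma \ref{type}, so $\xi$ has full support. Since $r_\rho(\xi)$ is non-decreasing in each coefficient of $\xi$, the lower bound follows.
\end{proof}

\subsection{Inner symmetric spaces}

Harmonic maps into inner symmetric spaces come from extended solutions satisfying
\begin{equation}\label{sym}
\Phi(z,-\lambda)=\Phi(z,\lambda)\Phi(z,-1).
\end{equation}
The parity argument of \cite{CP2} carries over to triangular frames.

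\begin{prop}
Let $\Phi$ satisfy \eqref{sym} and take values in $U_\xi$ off a discrete set. For every $\eta\in\I'(G)\cap(\xi+2\I(G))$ there is $\gamma\in\Oa G$, even in $\lambda$, such that $\gamma\Phi$ takes values in $U_\eta$ off a (possibly larger) discrete set. In particular, $\gamma\Phi$ satisfies \eqref{sym} and gives the same harmonic map.
\end{prop}

\begin{proof}
Take frames $n\gamma_\xi$ as in Lemma \ref{type}. By \eqref{sym}, $n(-\lambda)\gamma_\xi$ is also a frame. So $Y=\log\big(n(\lambda)^{-1}n(-\lambda)\big)$ is odd in $\lambda$, and $\Ad(\gamma_\xi^{-1})Y$ has no pole. Replacing $n$ by $n\exp(Y/2)$, we get a frame with $n$ even. By \eqref{mc}, its residue involves only positive roots with $\alpha(\xi)$ odd. For these $\alpha(\eta)$ is odd, hence positive, and Lemma \ref{pole} applies. There $E=n\gamma_{\xi-\eta}$ is even, so we may use \eqref{iw} in the variable $\lambda^2$.
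\end{proof}

An $\eta$ with least coefficient sum in $\I'(G)\cap(\xi+2\I(G))$ is a \emph{symmetric canonical element} in the sense of \cite{CP2,CP3}.

\section{Canonical elements}\label{can}

Let $Z=\big(\bigoplus\Z H_i\big)/\I(G)$, a finite abelian group isomorphic to the centre of $G$, and let $h_i\in Z$ be the class of $H_i$. For $I\subseteq\{1,\ldots,k\}$ put
$$\xi_I=\sum_{i\in I}H_i,\qquad \delta_I=-\sum_{i\in I}h_i .$$
A finite sequence in $Z$ is \emph{zero-sum free} if no non-empty subsequence has sum $0$. This notion, and the bound on the length below, are standard \cite[Chapter 5]{GH}.

\begin{thm}\label{zs}
The $I$-canonical elements of $G$ are exactly the elements
$$\xi_I+H_{j_1}+\cdots+H_{j_l},\qquad l\geq0,\quad j_1,\ldots,j_l\in I\ \text{(repetitions allowed)},$$
for which $(h_{j_1},\ldots,h_{j_l})$ is zero-sum free with sum $\delta_I$. One always has $l<|Z|$. If $\delta_I=0$, the only $I$-canonical element is $\xi_I$.
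\end{thm}

\begin{proof}
Every combination of the $H_i$, $i\in I$, with positive integer coefficients has the displayed form, and it lies in $\I(G)$ if and only if the sequence has sum $\delta_I$. The smaller combinations with support $I$ arise by deleting a non-empty subsequence, and they stay in $\I(G)$ if and only if the deleted terms have sum $0$. Finally, the $l+1$ partial sums of a zero-sum free sequence are distinct.
\end{proof}

This settles the groups with trivial centre. Outside type $A$ we have $|Z|\leq4$. A zero-sum free sequence has fewer than $|Z|$ terms and contains neither $0$ nor a pair $x,-x$. Those with sum $\delta\neq0$ are therefore, up to order, the following.
\begin{center}
\begin{tabular}{l|l}
$Z$ & zero-sum free sequences with sum $\delta$\\ \hline
$\Z_2$ & $(\delta)$\\
$\Z_3$ & $(\delta)$, $(-\delta,-\delta)$\\
$\Z_2\oplus\Z_2=\{0,\delta,\delta',\delta''\}$ & $(\delta)$, $(\delta',\delta'')$\\
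$\Z_4$, $\delta=2$ & $(2)$, $(1,1)$, $(3,3)$\\
$\Z_4$, $\delta=\pm1$ & $(\delta)$, $(2,-\delta)$, $(-\delta,-\delta,-\delta)$
\end{tabular}
\end{center}
In particular, if $Z=\Z_2$ and $J=\{i\mid h_i\neq0\}$, the $I$-canonical elements are
\begin{equation}\label{z2}
\xi_I\ \text{ if $|I\cap J|$ is even},\qquad \xi_I+H_j\ \ (j\in I\cap J)\ \text{ if $|I\cap J|$ is odd}.
\end{equation}
It remains to record the classes $h_i$. We number the simple roots as in \cite{CP3}, which is Bourbaki's numbering. For simply connected $G$, the lattice $\I(G)$ is the coroot lattice.

\subsection{The classical groups}

For a quotient of $SU(n+1)$ whose centre has order $q$, we have $Z=\Z_q$ and $h_i=i$. So the $I$-canonical elements correspond to the sequences in $I$ which, modulo $q$, are zero-sum free with sum $-\sum_{i\in I}i$.

For the other types use the standard basis $E_1,\ldots,E_n$ of $\mathbb R^n$. Then $H_i=E_1+\cdots+E_i$, except that $H_n=\frac12(E_1+\cdots+E_n)$ in types $C_n$ and $D_n$, and $H_{n-1}=H_n-E_n$ in type $D_n$. The lattice $\I(G)$ is $\Z^n$ for $Sp(n)$ and $SO(2n)$. For the spin groups it consists of the integer vectors with even sum. Thus \eqref{z2} applies with
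$$J=\{i\mid i\text{ odd}\}\ \text{ for }Spin(2n+1),$$
$$J=\{n\}\ \text{ for }Sp(n),\qquad J=\{n-1,n\}\ \text{ for }SO(2n).$$

For $Spin(2n)$, let $\varepsilon\in Z$ be the class of $E_1$, which has order two. Then $h_i=i\varepsilon$ for $i\leq n-2$, $h_{n-1}=h_n+\varepsilon$ and $2h_n=n\varepsilon$. So $\varepsilon,h_{n-1},h_n$ are the elements $2,3,1$ of $\Z_4$ if $n$ is odd, and the three non-zero elements of $\Z_2\oplus\Z_2$ if $n$ is even. Put $I_0=I\cap\{1,\ldots,n-2\}$ and $S=I\setminus I_0$. The $I$-canonical elements are obtained by adding to $\xi_I$ one of the entries below, where $j$ runs over the odd elements of $I_0$ and $s$ over $S$.
\begin{center}
\begin{tabular}{c|c|c|c}
$|S|$ & $\sum_{i\in I_0}i$ & $n$ odd & $n$ even\\ \hline
$0$ & even & $0$ & $0$\\
$0$ & odd & $H_j$ & $H_j$\\
$1$ & even & $3H_s$, $\ H_j+H_s$ & $H_s$\\
$1$ & odd & $H_s$ & $H_j+H_s$\\
$2$ & even & $0$ & $H_j$, $\ H_{n-1}+H_n$\\
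$2$ & odd & $H_j$, $\ 2H_s$ & $0$
\end{tabular}
\end{center}
For $n$ even there remain the two half-spin groups, which correspond to the quotients of this group $Z$ by $h_n$ and by $h_{n-1}$. For them \eqref{z2} applies with $J=\{1,3,\ldots,n-3\}\cup\{n-1\}$ and $J=\{1,3,\ldots,n-3\}\cup\{n\}$, respectively.

\begin{rem}
These lists agree with \cite[Section 6]{CP3}, except for the second half-spin group. Its canonical elements are stated there to be those of $Spin(2n)$ or those of the first half-spin group, according to $n$ modulo $4$. In fact $H_{n-1}$ is canonical for the second half-spin group, and lies in neither of the other two lattices.
\end{rem}

\subsection{The exceptional groups}

Only the simply connected groups $\tilde E_6$ and $\tilde E_7$ have non-trivial centre, of orders $3$ and $2$. The simple coroots give the defining relations of $Z$: each $2h_i$ is the sum of the $h_j$ over the neighbours $j$ of $i$ in the Dynkin diagram. For $\tilde E_7$ it follows that \eqref{z2} applies with $J=\{2,5,7\}$. For $\tilde E_6$ we get
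$$(h_1,\ldots,h_6)=(1,0,2,0,1,2)\quad\text{in }\Z_3 .$$
If $\delta_I\neq0$, the $I$-canonical elements of $\tilde E_6$ are therefore $\xi_I+H_i$ with $h_i=\delta_I$, and $\xi_I+H_i+H_j$ with $h_i=h_j=-\delta_I$, where $i,j\in I$ may coincide.

\begin{rem}
The only canonical element of $\tilde E_6$ with full support is $\sum H_i$. By Proposition \ref{uniton}, $r_\rho(\tilde E_6)$ is $16$ for the $27$-dimensional representations and $22$ for the adjoint representation. For $\tilde E_7$, the element $\sum H_i+H_7$ gives the minimum, namely $30$ for the $56$-dimensional representation and $36$ for the adjoint representation. The values $20$, $26$, $32$ and $40$ in \cite[Table 3]{CP3} come from maximizing $r_\rho$ over the canonical elements. They are valid upper bounds, but they are not attained.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BG} F. E. Burstall and M. A. Guest, \emph{Harmonic two-spheres in compact symmetric spaces, revisited}, Math. Ann. 309 (1997), 541--572.

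\bibitem{CP1} N. Correia and R. Pacheco, \emph{Harmonic maps of finite uniton number into $G_2$}, Math. Z. 271 (2012), 13--32; arXiv:1007.4477.

\bibitem{CP2} N. Correia and R. Pacheco, \emph{Extended solutions of the harmonic map equation in the special unitary group}, Q. J. Math. 65 (2014), 637--654; arXiv:1304.4264.

\bibitem{CP3} N. Correia and R. Pacheco, \emph{Harmonic maps of finite uniton number and their canonical elements}, Ann. Global Anal. Geom. 47 (2015), 335--358; arXiv:1405.3888.

\bibitem{FH} W. Fulton and J. Harris, \emph{Representation Theory: A First Course}, Springer, 1991.

\bibitem{GH} A. Geroldinger and F. Halter-Koch, \emph{Non-Unique Factorizations}, Chapman \& Hall/CRC, 2006.

\bibitem{Gu} M. A. Guest, \emph{An update on harmonic maps of finite uniton number, via the zero curvature equation}, Contemp. Math. 309 (2002), 85--113; arXiv:math/0105110.

\bibitem{Ko} B. Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. 81 (1959), 973--1032.

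\bibitem{KM} J.-L. Koszul and B. Malgrange, \emph{Sur certaines structures fibr\'ees complexes}, Arch. Math. 9 (1958), 102--109.

\bibitem{MV} I. Mirkovi\'c and K. Vilonen, \emph{Geometric Langlands duality and representations of algebraic groups over commutative rings}, Ann. of Math. 166 (2007), 95--143.

\bibitem{PS} A. Pressley and G. Segal, \emph{Loop Groups}, Oxford University Press, 1986.

\bibitem{Sp} T. A. Springer, \emph{Linear Algebraic Groups}, 2nd ed., Birkh\"auser, 1998.

\bibitem{U} K. Uhlenbeck, \emph{Harmonic maps into Lie groups (classical solutions of the chiral model)}, J. Differential Geom. 30 (1989), 1--50.

\end{thebibliography}

\end{document}
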